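\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\bp}{\bar\partial}
\newcommand{\br}{\bar\rho}
\newcommand{\be}{\bar\eta}
\newcommand{\rs}{\rho^\star}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
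\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}\newcommand{\bM}{\mathbb M}\newcommand{\bT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}\newcommand{\sD}{\mathsf D}\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}\newcommand{\sP}{\mathsf P}

\title[Compressible viscous surface waves]{A Short Proof of Global Well-posedness for Compressible Viscous Surface Waves without Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary problem; Compressible Navier--Stokes equations; Viscous surface waves; Global existence; Harmonic extension.}

\begin{document}

\begin{abstract}
We study a horizontally infinite layer of viscous barotropic fluid under gravity, with a rigid bottom and a free surface that carries no surface tension. Sun and Wang proved that small perturbations of the equilibrium exist for all time in dimensions two and three, with no low frequency condition on the data. Starting from the same local theory, we give a short proof of their theorem, including all of its bounds. The main tool is a weighted estimate for the harmonic extension of the free surface. It makes the nonlinear cancellation of the earlier proof unnecessary and reduces the theorem to one linear energy inequality. It also shows that the highest Sobolev norm of the velocity is square integrable in time.
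\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $d=2$ or $3$, let $b>0$, and split points of $\R^d$ as $y=(y_h,y_d)$. At time $t$ the fluid fills
\[
\Omega(t)=\{y\in\R^d:\ -b<y_d<\eta(t,y_h)\},
\]
between the bottom $\Sigma_b=\{y_d=-b\}$ and the free surface $\Sigma(t)=\{y_d=\eta\}$. Let $D$ be the horizontal gradient and $\cN=(-D\eta,1)$. The density $\rho$, the velocity $u=(u_h,u_d)$ and the height $\eta$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\dt\rho+\dv(\rho u)=0&\text{in }\Omega(t)\\
\rho(\dt u+u\cdot\nabla u)+\nabla P(\rho)-\dv\bS u=-g\rho e_d&\text{in }\Omega(t)\\
\dt\eta=u\cdot\cN,\quad (P(\rho)I-\bS u)\cN=p_{atm}\cN&\text{on }\Sigma(t)\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
Here $g$ and $p_{atm}$ are positive constants, the pressure law $P>0$ is smooth with $P'>0$, and
\[
\bS u=\mu\mathbb D^0u+\mu'(\dv u)I,\qquad \mathbb D^0u=\nabla u+(\nabla u)^T-\tfrac2d(\dv u)I .
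\]
We assume $\mu>0$, together with $\mu'>0$ if $d=2$ and $\mu'\ge0$ if $d=3$. Note that $\dv\bS u=\mu\Delta u+\nu\nabla\dv u$ with $\nu=\frac{d-2}d\mu+\mu'>0$.

We also assume that $P(\rs)=p_{atm}$ for some $\rs>0$, and that $gb<\sup h$, where $h(z)=\int_{\rs}^zP'(s)s^{-1}ds$ is the enthalpy. Then \eqref{NS} has the equilibrium
\[
\rho=\br(y_d):=h^{-1}(-gy_d),\qquad u=0,\qquad\eta=0
\]
in the slab $\Omega=\R^{d-1}\times(-b,0)$. Our subject is the evolution of small perturbations of this state.

\subsection{Related results}
For incompressible fluids, Beale proved local existence without surface tension \cite{B1} and global existence of small solutions with surface tension \cite{B2}. Without surface tension the highest norm of $\eta$ may grow in time. Guo and Tice \cite{GTp,GTi} compensated for this growth by the decay of a low-order energy. In the infinite layer their two-tier method required $d=3$ and data in a negative Sobolev space. Wang \cite{W} removed both restrictions by using the good unknown of Alinhac \cite{A} and the anisotropic decay of the velocity.

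For compressible fluids without surface tension, the horizontally periodic problem was solved by Jang, Tice and Wang \cite{JTW1,JTW2}, and by Huang and Luo \cite{HL} in the heat conducting case. Gui and Zhang \cite{GZ} treated the three-dimensional infinite layer in Lagrangian coordinates under a low frequency assumption. Sun and Wang \cite{SW} then proved global well-posedness for $d=2,3$ with no such assumption, by estimating the Eulerian derivatives of the solution. We know of no other proof of their theorem. The purpose of this paper is to give a simpler one.

\section{Main results}

\subsection{Reformulation in flattening coordinates}
We use the coordinates and unknowns of \cite{SW}. Let $\Sigma=\R^{d-1}\times\{0\}$, let $\be=\cP\eta$ be the harmonic extension \eqref{poisson}, and set $\varphi=(1+x_d/b)\be$ and $J=1+\p_d\varphi$. For small $\eta$, Beale's map $x\mapsto(x_h,x_d+\varphi)$ takes $\Omega$ onto $\Omega(t)$. It turns $\p/\p y_i$ into
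\[
\p_i^\cA=\sum_j\cA_{ij}\p_j=\p_i-J^{-1}\p_i\varphi\,\p_d .
\]
A subscript $\cA$ on an operator means that each $\p_i$ is replaced by $\p_i^\cA$. The material derivative becomes $\dt+w\cdot\nabla$, where
\[
w=\big(u_h,\ J^{-1}(u_d-u_h\cdot D\varphi-\dt\varphi)\big).
\]
Define
\[
q=h(\rho)+g(x_d+\varphi),\qquad \sigma=q-g\be,\qquad \pi(z)=P(h^{-1}(z))-p_{atm},
\]
so that $\pi(0)=0$ and $\pi'(0)=\rs$. Then \eqref{NS} is equivalent to the following system for $U=(q,u,\eta)$:
\begin{equation}\label{flat}
\begin{cases}
(\dt+w\cdot\nabla)q+P'(\rho)\dv_\cA u-gu_d=0&\text{in }\Omega\\
\rho(\dt+w\cdot\nabla)u+\rho\nabla_\cA q-\dv_\cA\bS_\cA u=0&\text{in }\Omega\\
\dt\eta=u\cdot\cN&\text{on }\Sigma\\
(\bS_\cA u)\cN=\pi(\sigma)\cN&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
The third and fifth equations give $w_d=0$ on $\Sigma\cup\Sigma_b$.

\subsection{Statement of the results}
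Fix an integer $N\ge4$. The evolution equations in \eqref{flat} determine $\dt^jU(0)$, $j\le2N$, from the data $(q_0,u_0,\eta_0)$. The data are called \emph{compatible} if the last two equations of \eqref{flat}, differentiated $j$ times in $t$, hold at $t=0$ for $0\le j\le 2N-1$. These are the $2N$ compatibility conditions of \cite{JTW1,SW}.

Let $\norm{\cdot}_k$ and $\abs{\cdot}_s$ be the norms of $H^k(\Omega)$ and $H^s(\Sigma)$, and put $L=2(N+2)$. The functionals of \cite{SW} are $\cF_{2N}=\abs{\eta}_{4N+1/2}^2$ and
\begin{align*}
\cE_{2N}={}&\sum_{j=0}^{2N}\big(\norm{\dt^ju}_{4N-2j}^2+\norm{\dt^jq}_{4N-2j}^2+\abs{\dt^j\eta}_{4N-2j}^2\big),\\
\mathfrak D_{2N}={}&\norm{u_h}_{4N}^2+\norm{\nabla_\cA u_h}_{4N}^2+\norm{u_d}_{4N+1}^2+\sum_{j=1}^{2N}\norm{\dt^ju}_{4N-2j+1}^2+\norm{(\nabla q,\dt q)}_{4N-1}^2\\
&+\abs{D\eta}_{4N-3/2}^2+\abs{\dt\eta}_{4N-1}^2+\sum_{j=2}^{2N+1}\big(\norm{\dt^jq}_{4N-2j+2}^2+\abs{\dt^j\eta}_{4N-2j+5/2}^2\big),\\
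\cE_{N+2,1}={}&\norm{u}_L^2+\norm{\nabla q}_{L-1}^2+\abs{D\eta}_{L-1}^2+\sum_{j=1}^{L/2}\big(\norm{\dt^j(u,q)}_{L-2j}^2+\abs{\dt^j\eta}_{L-2j}^2\big),\\
\cD_{N+2,1}={}&\norm{Du_h}_L^2+\abs{\p_du_h}_{L-1/2}^2+\norm{u_d}_{L+1}^2+\sum_{j=1}^{L/2}\norm{\dt^ju}_{L-2j+1}^2+\norm{D^2q}_{L-2}^2\\
&+\norm{\p_dq}_{L-1}^2+\abs{D^2\eta}_{L-5/2}^2+\sum_{j=1}^{L/2+1}\big(\norm{\dt^jq}_{L-2j+2}^2+\abs{\dt^j\eta}_{L-2j+5/2}^2\big).
\end{align*}

\begin{thm}[{\cite[Theorem 2.1]{SW}}]\label{thm}
Let $d\in\{2,3\}$ and $N\ge4$. There is $\varepsilon_0>0$ with the following property. If $q_0,u_0\in H^{4N}(\Omega)$ and $\eta_0\in H^{4N+1/2}(\Sigma)$ are compatible and $\cE_{2N}(0)+\cF_{2N}(0)\le\varepsilon_0$, then \eqref{flat} has a unique solution on $[0,\infty)$ with these data, and for all $t>0$
\begin{multline}\label{goal}
\cE_{2N}(t)+\frac{\cF_{2N}(t)}{1+t}+(1+t)\cE_{N+2,1}(t)\\
+\int_0^t\Big(\mathfrak D_{2N}(r)+\frac{\cF_{2N}(r)}{(1+r)^2}+(1+r)\cD_{N+2,1}(r)\Big)dr\ls\cE_{2N}(0)+\cF_{2N}(0).
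\end{multline}
\end{thm}

\begin{rem}\label{better}
The proof gives slightly more. First, \eqref{goal} holds with $L=4N-4$. Second,
\[
\int_0^\infty\norm{u}_{4N+1}^2\,dt\ls\cE_{2N}(0)+\cF_{2N}(0).
\]
In \cite[Remark 2.2]{SW} this bound carries a weight $(1+t)^{-\kappa_d}$ with $\kappa_2=1/2$ and $\kappa_3>0$, and a way to remove the weight is indicated only for $d=3$.
\end{rem}

\subsection{Strategy of the proof}
The obstacle in \cite{W,SW} is the product $\nabla u\,\nabla^{4N+1}\be$, which comes from the viscous term. The square of its $L^2$ norm is at most $C\norm{\nabla u}_{L^\infty(\Omega)}^2\cF_{2N}$. But $\cF_{2N}$ may grow linearly, and $\p_du_h$ decays too slowly in the bulk to make up for this. Both papers therefore pass to new unknowns for which the product cancels.

We estimate the product directly. The high frequencies of $\be$ are concentrated near $\Sigma$, so a factor $x_d$ is worth one derivative of $\be$. Writing $\nabla u=\nabla u|_\Sigma+O(\abs{x_d})$, we get
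\begin{equation}\label{idea}
\norm{\nabla u\,\nabla^{4N+1}\be}_0\ls\norm{\nabla u}_{L^\infty(\Sigma)}\abs{\eta}_{4N+1/2}+\norm{\nabla^2u}_{L^\infty(\Omega)}\abs{D\eta}_{4N-3/2}.
\end{equation}
The last term is a product of energy and dissipation. In the other term $\nabla u$ is needed only on $\Sigma$, where the stress condition makes it decay fast enough.

With \eqref{idea}, the system is a perturbation of its linearization even at the top order. We prove one linear inequality (Proposition \ref{lin}) and apply it to $U$ and to the first tangential derivatives of $U$. Three further devices keep the argument short.
\begin{itemize}
\item The viscous nonlinearity is kept in divergence form, so the highest time derivative needs no separate treatment.
\item The Ne\v cas inequality controls the tangential derivatives of $Dq$. Normal derivatives are then read off from the equations, with no elliptic theory for the Stokes or Lam\'e systems.
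\item Each term in the low-order estimate is bounded by either (high energy)$\times$(low dissipation) or (low energy)$\times$(high dissipation). Both are integrable against $1+t$, so the interpolation tables of \cite{SW} are not needed.
\end{itemize}

Several ingredients are borrowed. The two-tier scheme is that of \cite{GTi}. The fast decay of $\nabla u$ on $\Sigma$ was observed in \cite{W}. The time weights, and their use for the cubic term in the $L^2$ estimate, come from \cite{SW}. The damped equation for $\p_dq$ goes back to \cite{MN}; see also \cite{JTW2}. The weighted bound for $\cP$ is the classical $L^2$ identity for the Littlewood--Paley $g$-function \cite[Ch.~IV]{St}, and exchanging a factor that vanishes on the boundary for a derivative is familiar from conormal estimates \cite{MR}. What we add is the use of this bound in \eqref{idea} and the resulting reduction. We use no estimate from \cite{SW}. As in that paper, the local theory is taken as given (Proposition \ref{local}).

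\subsection{Notation}
We put
\[
m=4N\ge16,\qquad n=m-4\ge L .
\]
For $\alpha\in\mathbb N^{1+d}$ let $\pa=\dt^{\alpha_0}\p_1^{\alpha_1}\cdots\p_d^{\alpha_d}$, of order $\abs\alpha=2\alpha_0+\alpha_1+\dots+\alpha_d$. We call $\alpha$ \emph{spatial} if $\alpha_0=0$ and \emph{tangential} if $\alpha_d=0$. The symbol $\bp$ ranges over $\dt,\p_1,\dots,\p_{d-1}$. For $F$ on $\Omega$ and $\zeta$ on $\Sigma$ we use the following norms, each taken at a fixed time:
\begin{align*}
\norm F_{[s]}^2&=\sum_{2j\le s}\norm{\dt^jF}_{s-2j}^2,&
\norm F_{\ang s}^2&=\norm F_{s-1}^2+\norm{\dt F}_{[s-2]}^2,\\
\abs\zeta_{[s]}^2&=\sum_{2j\le s}\abs{\dt^j\zeta}_{s-2j}^2,&
\abs\zeta_{\ang s}^2&=\abs\zeta_{s-1}^2+\abs{\dt\zeta}_{[s-3/2]}^2 .
\end{align*}
Thus $\norm\cdot_{[s]}$ contains all derivatives of order at most $s$, and $\norm\cdot_{\ang s}$ omits the spatial ones of order exactly $s$. Constants depend only on $d$, $N$ and the physical parameters. A differential inequality $\frac d{dt}A+B\ls R$ means $\frac d{dt}A+\theta B\le CR$ for such constants $\theta,C>0$. We use the trace theorem, the embedding $H^2\subset L^\infty$ and Lemma \ref{Plem} freely.

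\section{Preliminaries}

\subsection{Functionals and local theory}
For a triple $V=(q,u,\eta)$ and an even integer $s\ge2$ let
\begin{align*}
\sE_s(V)&=\norm q_{[s]}^2+\norm u_{[s]}^2+\abs\eta_{[s]}^2,\\
\sD_s(V)&=\norm u_{[s+1]}^2+\norm{\nabla q}_{s-1}^2+\norm{\dt q}_{\ang s}^2+\abs{D\eta}_{s-3/2}^2+\abs{\dt\eta}_{\ang s}^2+\norm{q-g\cP\eta}_0^2 .
\end{align*}
For a solution $U$ of \eqref{flat} we set $\cE=\sE_m(U)$, $\cD=\sD_m(U)$, $\cF=\cF_{2N}$, $\cH=\min\{\cE,\cD\}$ and
\begin{align*}
\cS&=\norm{u_d}_{n+1}^2+\norm{\p_dq}_{n-1}^2+\abs{\p_du_h}_{n-1/2}^2,\\
\cE_*&=\sum_{\bp}\sE_n(\bp U)+\norm u_n^2+\norm{\p_dq}_{n-1}^2,\\
\cD_*&=\sum_{\bp}\sD_n(\bp U)+\cS+\norm{\dt q}_0^2+\abs{\dt\eta}_{n+1/2}^2 .
\end{align*}
The definitions give $\cE_*\ls\cH$ and $\cD_*\ls\cD$, and also
\begin{equation}\label{compare}
\cE_{2N}=\cE,\qquad\mathfrak D_{2N}\ls\cD+\norm{(\nabla_\cA-\nabla)u}_m^2,\qquad\cE_{N+2,1}\ls\cE_*,\qquad\cD_{N+2,1}\ls\cD_* .
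\end{equation}

\begin{prop}[Local theory]\label{local}
There is $\delta_0>0$ such that compatible data with $\cE(0)\le\delta_0$ and $\cF(0)\le K<\infty$ give rise to a unique solution of \eqref{flat} on an interval $[0,T(K)]$, $T(K)>0$. The solution is continuous in time in the norms of $\cE$ and $\cF$, it has $\cD\in L^1(0,T(K))$, and its value at each time is compatible.
\end{prop}

This is the local theory of \cite[Theorem 2.1]{JTW1}. That paper is written for two periodic layers in three dimensions. We use it for one infinite layer exactly as \cite[Section 2.3]{SW} does, and we do not reprove it.

Until the proof of Theorem \ref{thm}, $U$ is a solution of this class on $[0,T]$ such that
\begin{equation}\label{apriori}
\cG:=\sup_{[0,T]}\Big(\cE+\frac{\cF}{1+t}+(1+t)\cE_*\Big)+\int_0^T\Big(\cD+\frac{\cF}{(1+t)^2}+(1+t)\cD_*\Big)dt\le\delta,
\end{equation}
where $0<\delta\le\min\{1,\delta_0\}$ is small. In particular,
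\begin{equation}\label{products}
\cE_*\cF\le\cG^2,\qquad\int_0^T\cD_*\cF\,dt\le\cG^2 .
\end{equation}

\subsection{Perturbed linear form}
We group the unknowns as follows:
\[
Z=(q,\be,\nabla\be),\quad Y=(\nabla u,\sigma),\quad X=(u,Y,\nabla q,\nabla\be,\dt\be),\quad X'=(X,\dt u,\nabla Z,\dt Z).
\]
The letter $\cB$ stands for any fixed smooth function of $(x_d,Z)$, and $\cO$ for one that vanishes at $Z=0$. Expressions such as $\cO Y$ and $\cB XX$ are finite sums of products of components, and $\cQ$ is any expression of the form $\cB X'X'$. For instance, $J-1$, $\cA-I$ and $\rho-\br$ are of type $\cO$, and $w=\cB\,(u,\dt\be)$. The rules of calculus are
\[
\cB=\cB(x_d,0)+\cO,\qquad\bp\cO=\cB\,\bp Z,\qquad\nabla\cO=\cO+\cB\,\nabla Z .
\]

\begin{lem}\label{structure}
The solution $U$ satisfies
\begin{equation}\label{L}
\begin{cases}
\dt q+h'(\br)\dv(\br u)=G^1&\text{in }\Omega\\
\br\,\dt u+\br\nabla q-\dv(\bS u+\bM)=G^2&\text{in }\Omega\\
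\dt\eta=u_d+G^3&\text{on }\Sigma\\
(\bS u+\bM)e_d=\rs(q-g\eta)e_d&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where the terms $G=(G^1,G^2,G^3,\bM)$, all defined on $\Omega$, have the form
\begin{equation}\label{G}
\begin{aligned}
G^1&=\cO Y-w\cdot\nabla q=\cO\,(Du,\p_du_d)+\cB XX,&\qquad G^3&=-u_h\cdot D\be,\\
G^2&=\cO X+\cB XX+\cB Y\nabla Z,&\bM&=\cO Y .
\end{aligned}
\end{equation}
Moreover, pointwise on $\Sigma$,
\begin{equation}\label{bc}
\abs\sigma\ls\abs{\nabla u},\qquad\p_du_h=-JDu_d+\cQ .
\end{equation}
\end{lem}

\begin{proof}
We have $h'(\br)\dv(\br u)=P'(\br)\dv u-gu_d$, so $G^1=P'(\br)\dv u-P'(\rho)\dv_\cA u-w\cdot\nabla q$. Both expressions for $G^1$ then follow from
\begin{equation}\label{div}
\dv_\cA u=D\cdot u_h+J^{-1}\p_du_d-J^{-1}D\varphi\cdot\p_du_h .
\end{equation}
Let $\bT=\bS_\cA u-\pi(\sigma)I=\cB Y$ and $\cC=(\br/\rho)\cA=I+\cO$, and define
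\[
\bM=\bT\cC-\bS u+\rs\sigma I=\cO Y .
\]
On $\Sigma$ we have $\cA e_d=\cN/J$ and $\bT\cN=0$. Hence $\bT\cC e_d=0$, which is the fourth equation of \eqref{L}. Next multiply the momentum equation by $\br/\rho$ and use $(\br/\rho)\dv_\cA\bT=\dv(\bT\cC)-\bT\dv\cC$, where the divergence of a matrix is taken row by row. This gives the second equation with
\[
G^2=\br(\nabla-\nabla_\cA)q+(\pi'(\sigma)\cC-\rs I)\nabla\sigma-\br\,w\cdot\nabla u-\bT\dv\cC,
\]
which has the stated form. Finally, the normal component of $\bT\cN=0$ gives $\abs{\pi(\sigma)}\ls\abs{\nabla u}$. For $i<d$, its $i$th component reads $\mu(J^{-1}\p_du_i+\p_i^\cA u_d)=\sum_{j<d}\bT_{ij}\p_j\eta$. These two facts give \eqref{bc}.
\end{proof}

\subsection{Product estimates}
The vectors $X$ and $Y$ depend linearly on $U$, so $X(V)$ and $Y(V)$ make sense for any triple $V$. Lemma \ref{Plem} and the definition of $\sD_s$ give
\begin{equation}\label{XY}
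\norm{Y(V)}_{[s]}^2+\norm{X(V)}_{\ang s}^2\ls\sD_s(V).
\end{equation}

\begin{lem}\label{calc}
We have
\begin{equation}\label{sizes}
\norm Z_{\ang m}^2\ls\cE,\qquad\norm{X'}_{[m-2]}^2\ls\cH,\qquad\norm{X'}_{[n-1]}^2\ls\cE_* .
\end{equation}
Let $\norm\cdot_\bullet$ be $\norm\cdot_s$ or $\norm\cdot_{[s]}$ with $6\le s\le m-1$, or $\norm\cdot_{\ang s}$ with $6\le s\le m$. Then
\begin{equation}\label{mult}
\norm{\cO F}_\bullet\ls\sqrt\cE\,\norm F_\bullet,\qquad\norm{\cB F}_\bullet\ls\norm F_\bullet,\qquad\norm{\cQ}_{[m-2]}^2\ls\cE_*\cH .
\end{equation}
\end{lem}

\begin{proof}
The only part of $\norm Z_{\ang m}$ not directly contained in $\cE$ is $\norm{\dt\nabla\be}_{[m-2]}$. By the kinematic condition it is bounded by a multiple of
\[
\abs{\dt\eta}_{[m-3/2]}\ls\norm{u_d-u_h\cdot D\be}_{[m-1]}\ls\sqrt\cE .
\]
Next, $\norm{X'}_{[m-2]}\ls\norm u_{[m]}+\norm Z_{\ang m}\ls\sqrt\cE$, and $\norm{X'}_{[m-2]}^2\ls\cD$ by \eqref{XY}. The only part of $\norm{X'}_{[n-1]}$ not directly contained in $\cE_*$ is $\norm\sigma_0$. By \eqref{poincare} and \eqref{bc} it is at most $C(\norm u_2+\norm{\p_d\sigma}_0)\ls\sqrt{\cE_*}$. This proves \eqref{sizes}. Now \eqref{mult} follows from Lemma \ref{alg}, because $m/2+2\le n-1$.
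\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{key}
We have $\norm{Y\,\nabla^{m+1}\be}_0^2\ls\cD_*\cF+\cE\cD$.
\end{lem}

\begin{proof}
Since $\abs{Y(x)}\le\norm Y_{L^\infty(\Sigma)}+\abs{x_d}\norm{\p_dY}_{L^\infty(\Omega)}$, the weighted bound \eqref{weight} gives
\[
\norm{Y\,\nabla^{m+1}\be}_0\ls\norm Y_{L^\infty(\Sigma)}\abs\eta_{m+1/2}+\norm Y_3\abs{D\eta}_{m-3/2}.
\]
The last term is at most $C\sqrt{\cE\cD}$. The traces of $Du$, $\p_du_d$ and $\p_du_h$ are all controlled by $\cD_*$, so \eqref{bc} gives $\norm Y_{L^\infty(\Sigma)}^2\ls\cD_*$.
\end{proof}

\subsection{Nonlinear estimates}
We measure the forcing terms of \eqref{L} by
\[
\sG_s(G)=\norm{G^1}_{\ang s}^2+\norm{G^2}_{\ang s}^2+\abs{G^3}_{\ang s}^2+\norm\bM_{[s]}^2 .
\]

\begin{lem}[Low order]\label{Nlow}
Let $\cK=\cE\cD_*+\cE_*\cD$. For each $\bp$,
\[
\sG_n(\bp G)+\norm{(G^1,\bp G^1)}_n^2+\norm{(G^3,\bp G^3)}_{n+1}^2\ls\cK .
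\]
\end{lem}

\begin{proof}
By \eqref{G}, $G^3$ and $\bp G^3$ are of type $\cQ$, and
\[
\bp\bM=\cO\,\bp Y+\cQ,\qquad\bp G^1=\cO\,\bp Y+\cQ+\bp\cQ,\qquad\bp G^2=\cO\,\bp X+\cQ+\bp\cQ .
\]
Since $n+2=m-2$, \eqref{mult} bounds all terms containing $\cQ$ by $\cE_*\cD$. By \eqref{mult} and \eqref{XY} with $V=\bp U$, the remaining terms contribute at most $C\cE\cD_*$. For $G^1$ itself, \eqref{G} and \eqref{mult} give
\begin{equation}\label{G1}
\norm{G^1}_n^2\ls\cE\big(\norm{Du}_n^2+\norm{u_d}_{n+1}^2\big)+\cE_*\cH\ls\cK .\qedhere
\end{equation}
\end{proof}

\begin{lem}[High order]\label{Nhigh}
Let $\cR=\cG\cD+\cD_*\cF$. Then $\norm w_m^2\ls\cG$ and $\norm{\cO Y}_m^2+\sG_m(G)\ls\cR$.
\end{lem}

\begin{proof}
For any $F$ we claim that
\begin{equation}\label{top}
\norm{F\nabla Z}_{m-1}+\norm{\cO F}_m\ls\sqrt\cE\,\norm F_m+\norm{F\,\nabla^{m+1}\be}_0 .
\end{equation}
Indeed, in the Leibniz expansion of the first term, the only factor not bounded by $\sqrt\cE$ in $L^2$ is $\nabla^{m+1}\be$, and it multiplies the undifferentiated $F$. The second term reduces to the first by \eqref{mult} and $\nabla(\cO F)=\cO\,(F,\nabla F)+\cB F\nabla Z$.

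For $F=Y$, \eqref{top}, \eqref{XY} and Lemma \ref{key} give
\begin{equation}\label{topY}
\norm{Y\nabla Z}_{m-1}^2+\norm{\cO Y}_m^2\ls\cR .
\end{equation}
For $F=u$ or $F=\dt\be$, the last term of \eqref{top} is at most $C\sqrt{\cE_*\cF}\ls\cG$, by \eqref{sizes} and \eqref{products}. Now $\dt\eta$ is the trace of $u_d-u_h\cdot D\be=\cB u$, so $\norm{\dt\be}_m^2\ls\norm{\cB u}_m^2\ls\cG$. Since $w=\cB\,(u,\dt\be)$, it follows that $\norm w_m^2\ls\cG$. It also follows that
\begin{equation}\label{dteta}
\norm{\dt\be}_{[m]}^2+\norm{\dt\nabla Z}_{[m-2]}^2\ls\cG+\cD .
\end{equation}

By Lemmas \ref{calc} and \ref{alg} and \eqref{XY}, $\norm{\cO X}_{\ang m}^2+\norm{\cB XX}_{\ang m}^2\ls\cE\cD$. Together with \eqref{topY}, this bounds $G^1$, $\bM$ and the first two terms of $G^2$. For the last term of $G^2$ we use \eqref{mult}, \eqref{topY} and
\[
\norm{\dt(Y\nabla Z)}_{[m-2]}^2\ls\norm Y_{[m]}^2\norm{\nabla Z}_{[m-2]}^2+\norm Y_{[m-2]}^2\norm{\dt\nabla Z}_{[m-2]}^2\ls\cD\cE+\cH(\cG+\cD)\ls\cG\cD .
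\]
Finally, $\abs{G^3}_{m-1}^2\ls\abs u_{m-1}^2\abs{D\eta}_{m-1}^2\ls\cD\cE$, and by \eqref{dteta}
\[
\abs{\dt G^3}_{[m-3/2]}^2\ls\norm{\dt u}_{[m-1]}^2\norm{D\be}_{[m-1]}^2+\norm u_{[m-1]}^2\norm{\dt\be}_{[m]}^2\ls\cD\cE+\cH(\cG+\cD)\ls\cG\cD .\qedhere
\]
\end{proof}

\section{Energy evolution for the linear system}

In this section $s\ge2$ is even, and $V=(q,u,\eta)$ solves \eqref{L} with arbitrary forcing terms $G$. Let $c=1/h'(\br)>0$ and
\[
p_\alpha=\Big|\int_\Omega c\,\pa q\,\pa G^1\Big|+\Big|\int_\Sigma\pa\eta\,\pa G^3\Big|,\qquad\sI_s=\sum_{\alpha\text{ spatial},\ \abs\alpha\in\{0,s\}}p_\alpha,
\]
where the integral over $\Sigma$ is omitted if $\alpha_d>0$.

\begin{prop}\label{lin}
There is a quadratic functional $\tilde\sE_s$, equivalent to $\sE_s$, such that
\[
\frac d{dt}\tilde\sE_s(V)+\sD_s(V)\ls\sG_s(G)+\sI_s .
\]
\end{prop}

\begin{proof}
Write $\sG=\sG_s(G)$ and $\sP=\sum_{\abs\alpha\le s}p_\alpha$. For $0\le l\le s$ let
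\[
A_l=\sum_{\abs\alpha\le s,\ \alpha_d\le l}\norm{\pa u}_1^2+\sideset{}{'}\sum_{\abs\alpha\le s,\ \alpha_d\le l}\norm{\pa q}_0^2,
\]
where the prime restricts the sum to those $\pa$ that contain a spatial derivative. Since $s$ is even, every derivative of order $s+1$ contains a spatial one. Hence the first sum controls $\norm{\p^\beta u}_0^2$ whenever $\abs\beta\le s+1$ and $\beta_d\le l$. Also, $A_s$ is equivalent to $\norm u_{[s+1]}^2+\norm{\nabla q}_{[s-1]}^2$.

\emph{Step 1: Tangential energy evolution.} For $v\in H^1(\Omega)$ vanishing on $\Sigma_b$, the second and fourth equations of \eqref{L} give
\begin{equation}\label{weak}
\int_\Omega\big(\br\,\dt u\cdot v-q\dv(\br v)+(\bS u+\bM):\nabla v\big)+\rs g\int_\Sigma\eta v_d=\int_\Omega G^2\cdot v .
\end{equation}
Apply a tangential $\pa$ with $\abs\alpha\le s$ to the equations, take $v=\pa u$, and use the first and third equations of \eqref{L}. This yields
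\begin{multline*}
\frac12\frac d{dt}\Big(\int_\Omega\big(c\abs{\pa q}^2+\br\abs{\pa u}^2\big)+\rs g\int_\Sigma\abs{\pa\eta}^2\Big)+\int_\Omega\bS\pa u:\nabla\pa u\\
=\int_\Omega c\,\pa q\,\pa G^1+\rs g\int_\Sigma\pa\eta\,\pa G^3+\int_\Omega\big(\pa G^2\cdot\pa u-\pa\bM:\nabla\pa u\big).
\end{multline*}
The last integral is at most $C\sqrt\sG\,\norm{\pa u}_1$. To see this when $\alpha$ is spatial of order $s$, move one derivative from $G^2$ to $u$. Let $e_0$ be the sum over these $\alpha$ of the energies on the left. Korn's inequality \eqref{korn} then gives $\frac d{dt}e_0+A_0^u\ls\sG+\sP$, where $A_0^u$ is the first sum in $A_0$.

Now let $\beta$ be tangential with $\abs\beta\le s-1$, and let $i<d$. Apply the Ne\v cas inequality \eqref{necas} to $\p_i\p^\beta q$, and substitute $\br\nabla q=\dv(\bS u+\bM)+G^2-\br\,\dt u$:
\begin{align*}
\norm{\p_i\p^\beta q}_0&\ls\norm{\p^\beta\nabla q}_{-1}+\norm{\p_i\p^\beta\nabla q}_{-1}\\
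&\ls\norm{\p^\beta(\nabla u,\bM)}_0+\norm{\p_i\p^\beta(\nabla u,\bM)}_0+\norm{\p^\beta(G^2,\dt u)}_0 .
\end{align*}
Thus $A_0\ls A_0^u+\sG$, and
\begin{equation}\label{e0}
\frac d{dt}e_0+A_0\ls\sG+\sP .
\end{equation}

\emph{Step 2: Energy evolution of normal derivatives.} The momentum equation can be written as
\begin{equation}\label{normal}
\mu\p_d^2u+\nu\p_d^2u_d\,e_d=\br(\dt u+\nabla q)+\mathcal L(D\nabla u)-G^2-\dv\bM,
\end{equation}
where $\mathcal L$ is linear with constant coefficients. Let $\abs\alpha\le s$ and $\alpha_d=l\ge1$, and write $\pa=\p^\beta\p_d$. Let $r$ denote any function with $\norm r_0^2\ls A_{l-1}+\sG$. The functions $\pa u$ and $\pa Du$ are of this type. Applying $\p^\beta$ to \eqref{normal} and $\pa$ to the first equation of \eqref{L} gives
\[
\pa\p_du_h=r,\qquad(\mu+\nu)\pa\p_du_d=\br\,\pa q+r,\qquad\dt\pa q+P'(\br)\pa\p_du_d=\pa G^1+r .
\]
Therefore $\norm{\pa u}_1^2\ls\norm{\pa q}_0^2+A_{l-1}+\sG$, and
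\[
\dt\pa q+\frac{\br P'(\br)}{\mu+\nu}\,\pa q=\pa G^1+r .
\]
Multiply the last equation by $c\,\pa q$ and integrate. With $e_l=\sum_{\abs\alpha\le s,\ \alpha_d=l}\int_\Omega c\abs{\pa q}^2$, we obtain
\begin{equation}\label{el}
\frac d{dt}e_l+A_l\ls A_{l-1}+\sG+\sP,\qquad1\le l\le s .
\end{equation}
For a small fixed $\epsilon>0$, \eqref{e0} and \eqref{el} show that $e=\sum_l\epsilon^le_l$ satisfies $\frac d{dt}e+A_s\ls\sG+\sP$.

\emph{Step 3: The remaining norms.} The first, third and fourth equations of \eqref{L} give
\[
\norm{\dt q}_{\ang s}^2+\abs{\dt\eta}_{\ang s}^2+\abs{q-g\eta}_{s-1/2}^2\ls\norm u_{[s+1]}^2+\sG .
\]
Hence $\abs{D\eta}_{s-3/2}^2\ls\norm{Dq}_{s-1}^2+\abs{q-g\eta}_{s-1/2}^2\ls A_s+\sG$. By \eqref{poincare}, $\norm{q-g\cP\eta}_0^2$ obeys the same bound. So $\sD_s\ls A_s+\sG$. Each $p_\alpha$ that does not occur in $\sI_s$ is at most $C\sqrt{\sD_s\sG}$. Consequently
\[
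\frac d{dt}e+\sD_s\ls\sG+\sI_s .
\]
The energy $e$ controls all of $\sE_s$ except the normal derivatives of $u$. Let $\Pi$ be an extension operator that is bounded from $H^k(\Omega)$ to $H^k(\R^d)$ for all $k\ge0$ \cite[Ch.~VI]{St}, and put $e'=\sum_{2j<s}\norm{\Pi\dt^ju}_{H^{s-2j}(\R^d)}^2$. By Plancherel's theorem,
\[
\frac d{dt}e'\ls\sum_{2j<s}\norm{\dt^ju}_{s-2j+1}\norm{\dt^{j+1}u}_{s-2j-1}\ls\sD_s .
\]
So $\tilde\sE_s=e+\epsilon'e'$ has the required properties for small $\epsilon'>0$.
\end{proof}

\begin{rem}\label{rigor}
We apply the proposition to $V=U$ with $s=m$, and to $V=\bp U$ with $s=n$. The regularity in Proposition \ref{local} is enough for both. For tangential $\alpha$, the function $\pa u$ is square integrable in time with values in the space of test functions of \eqref{weak}, and \eqref{weak} places its time derivative in the dual space. This justifies the identity for $\pa u$. When $\alpha$ is spatial of order $m$, the function $(\dt+w\cdot\nabla)\pa q$ lies in $L^2((0,T)\times\Omega)$, and $w$ is Lipschitz and tangent to $\p\Omega$. Friedrichs' lemma then gives the identity for $\pa q$, with $\int_\Omega c\,\pa q\,w\cdot\nabla\pa q$ read as $-\frac12\int_\Omega\dv(cw)\abs{\pa q}^2$. The same applies to the transport of $\eta$, here and in Proposition \ref{Fprop}.
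\end{rem}

\section{Full energy-dissipation estimates}

We begin with the high-order estimate.

\begin{prop}\label{high}
The functional $\tilde\cE=\tilde\sE_m(U)$ is equivalent to $\cE$ and satisfies
\[
\frac d{dt}\tilde\cE+\cD\ls\cD_*\cF+\cG\,(1+t)^{-1/4}\sqrt{\cD_*}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{lin} and Lemma \ref{Nhigh}, $\frac d{dt}\tilde\cE+\cD\ls\cR+\sI_m$. We estimate $\sI_m$.

Let $\alpha=0$. We have $G^1=\cO\,(Du,\p_du_d)+\cQ$ and $G^3=\cQ$, and $\norm\cQ_1\ls\cD$ by \eqref{mult}. By \eqref{agmon}, $\norm q_{L^\infty}\ls(\cE\cE_*)^{1/4}$. Hence
\[
p_0\ls\norm q_{L^\infty}\norm Z_0\sqrt{\cD_*}+\sqrt\cE\,\cD\ls\cG\,(1+t)^{-1/4}\sqrt{\cD_*}+\sqrt\cG\,\cD .
\]
Let $\alpha$ be spatial of order $m$. Using $G^1=\cO Y-w\cdot\nabla q$, $w_d|_{\p\Omega}=0$ and Lemma \ref{Nhigh}, we find
\begin{align*}
\Big|\int_\Omega c\,\pa q\,\pa G^1\Big|&\ls\norm{\pa q}_0\big(\norm{\cO Y}_m+\norm{[\pa,w]\cdot\nabla q}_0+\norm{\dv(cw)}_{L^\infty}\norm{\pa q}_0\big)\\
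&\ls\sqrt\cD\,\big(\sqrt\cR+\norm w_m\norm{\nabla q}_{m-1}\big)\ls\sqrt{\cD\cR}.
\end{align*}
If in addition $\alpha_d=0$, we integrate by parts and use \eqref{KP} and $\abs{D\eta}_{m-1}^2\le\abs{D\eta}_{m-3/2}\abs{D\eta}_{m-1/2}$:
\begin{align*}
\Big|\int_\Sigma\pa\eta\,\pa G^3\Big|&\ls\norm{Du}_{L^\infty(\Sigma)}\abs{D\eta}_{m-1}^2+\abs u_m\norm{D\eta}_{L^\infty(\Sigma)}\abs{D\eta}_{m-1}\\
&\ls\sqrt{\cD_*}\sqrt{\cD\cF}+\sqrt\cE\,\cD\ls\sqrt{\cD\cR}.
\end{align*}
The claim follows from Young's inequality and the smallness of $\cG$.
\end{proof}

For the low-order estimate we first recover the extra terms in $\cE_*$ and $\cD_*$ from the equations.

\begin{lem}\label{recover}
We have $\cE_*\ls\sum_{\bp}\sE_n(\bp U)$ and $\cD_*\ls\sum_{\bp}\sD_n(\bp U)+\cE_*\cD$.
\end{lem}

\begin{proof}
The first equation of \eqref{L} reads
\begin{equation}\label{cont}
\p_d(\br u_d)=c(G^1-\dt q)-\br\,D\cdot u_h .
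\end{equation}
Since $u_d=0$ on $\Sigma_b$, this gives $\norm{u_d}_{n+1}\ls\norm{\dt q}_n+\norm{Du}_n+\norm{G^1}_n$. We insert the first bound of \eqref{G1} and absorb $\cE\norm{u_d}_{n+1}^2$. Next, the vertical momentum equation in \eqref{flat} is
\[
\rho J^{-1}\p_dq=\mu\Delta_\cA u_d+\nu J^{-1}\p_d\dv_\cA u-\rho\,\dt u_d+\cQ .
\]
By \eqref{div} and \eqref{mult}, it gives $\norm{\p_dq}_{n-1}\ls\norm{u_d}_{n+1}+\norm{(Du,\dt u)}_n+\sqrt{\cE_*\cH}$. By \eqref{bc}, $\abs{\p_du_h}_{n-1/2}\ls\norm{Du}_n+\sqrt{\cE_*\cH}$. Altogether,
\begin{equation}\label{S}
\cS\ls\norm{(\dt q,Du,\dt u)}_n^2+\cE_*\cH .
\end{equation}

\emph{The energy.} By \eqref{G}, \eqref{sizes} and \eqref{mult}, $\norm{(G^2,\bM)}_{n-1}^2\ls\cE\cE_*$. Using \eqref{poincare} twice and then the horizontal part of \eqref{normal}, we get
\[
\norm{u_h}_n^2\ls\abs{\p_du_h}_0^2+\norm{Du}_{n-1}^2+\norm{\p_d^2u_h}_{n-2}^2\ls\cS+\norm{(Du,\dt u,Dq)}_n^2+\cE\cE_* .
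\]
With \eqref{S} this gives $\cE_*\ls\sum_{\bp}\sE_n(\bp U)+\cE\cE_*$, and the last term is absorbed.

\emph{The dissipation.} Integrate \eqref{cont} over $-b<x_d<0$. Substitute $u_d|_\Sigma=\dt\eta-G^3$ and $\dt q=\dt\sigma+g\cP\dt\eta$ to obtain
\[
\rs\dt\eta+g\int_{-b}^0c\,\cP\dt\eta\,dx_d=\rs G^3|_\Sigma+\int_{-b}^0\big(cG^1-c\,\dt\sigma-\br\,D\cdot u_h\big)dx_d .
\]
The left side is a Fourier multiplier applied to $\dt\eta$, with symbol $\rs+g\int_{-b}^0c\,e^{\abs\xi x_d}dx_d\ge\rs$. Since $\norm{\dt\sigma}_0^2\le\sD_n(\dt U)$, Lemma \ref{Nlow} gives
\[
\norm{\dt q}_0^2\ls\norm{\dt\sigma}_0^2+\abs{\dt\eta}_0^2\ls\sum_{\bp}\sD_n(\bp U)+\cK .
\]
By \eqref{S}, $\cS$ obeys the same bound. So does $\abs{\dt\eta}_{n+1/2}^2\ls\norm{(u_d,G^3)}_{n+1}^2$. It remains to absorb the part $\cE\cD_*$ of $\cK$.
\end{proof}

\begin{prop}\label{low}
The functional $\tilde\cE_*=\sum_{\bp}\tilde\sE_n(\bp U)$ is equivalent to $\cE_*$ and satisfies
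\[
\frac d{dt}\tilde\cE_*+\cD_*\ls\cE_*\cD .
\]
\end{prop}

\begin{proof}
The triple $\bp U$ solves \eqref{L} with forcing $\bp G$. By Lemma \ref{Nlow}, $\sG_n(\bp G)\ls\cK$, and we claim that $\sI_n\ls\sqrt{\cD_*\cK}$. If $\alpha$ is spatial of order $n$, then
\[
p_\alpha\ls\norm{\nabla\bp q}_{n-1}\norm{\bp G^1}_n+\abs{D\bp\eta}_{n-3/2}\abs{\bp G^3}_{n+1/2}.
\]
If $\alpha=0$ and $\bp=\dt$, then $p_0\ls\norm{\dt q}_0\norm{\dt G^1}_0+\abs{\dt\eta}_0\abs{\dt G^3}_0$. If $\alpha=0$ and $\bp=\p_i$, an integration by parts gives $p_0\ls\norm{\p_i^2q}_0\norm{G^1}_0+\abs{\p_i^2\eta}_0\abs{G^3}_0$. In each case Lemma \ref{Nlow} proves the claim.

Proposition \ref{lin} and Lemma \ref{recover} now give $\frac d{dt}\tilde\cE_*+\cD_*\ls\cK+\sqrt{\cD_*\cK}$. We conclude by Young's inequality and the smallness of $\cE$.
\end{proof}

\section{A priori estimates}

The last quantity to control is $\cF$.

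\begin{prop}\label{Fprop}
We have $\displaystyle\frac d{dt}\frac{\cF}{1+t}+\frac{\cF}{(1+t)^2}\ls\cD+\cD_*\cF$.
\end{prop}

\begin{proof}
Apply $\Lambda^{m+1/2}$ to $\dt\eta+u_h\cdot D\eta=u_d$, multiply by $\Lambda^{m+1/2}\eta$ and integrate. By \eqref{KP},
\[
\frac d{dt}\cF\ls\norm{Du}_{L^\infty(\Sigma)}\cF+\abs u_{m+1/2}\sqrt\cF\ls\sqrt\cF\sqrt{\cD+\cD_*\cF}.
\]
Hence $\frac d{dt}\cF\le\frac{\cF}{2(1+t)}+C(1+t)(\cD+\cD_*\cF)$. Divide by $1+t$.
\end{proof}

\begin{thm}\label{main}
If $\delta$ is small enough, then \eqref{apriori} implies $\cG\ls\cE(0)+\cF(0)$, with a constant independent of $T$.
\end{thm}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\int_0^T(1+t)^{-1/4}\sqrt{\cD_*}\,dt\le\sqrt\cG\,\Big(\int_0^\infty(1+t)^{-3/2}dt\Big)^{1/2}.
\]
So Proposition \ref{high} and \eqref{products} give
\begin{equation}\label{step1}
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\ls\cE(0)+\cG^{3/2}.
\end{equation}
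Proposition \ref{Fprop} and \eqref{products} give
\[
\sup_{[0,T]}\frac{\cF}{1+t}+\int_0^T\frac{\cF}{(1+t)^2}\,dt\ls\cF(0)+\int_0^T\cD\,dt+\cG^2 .
\]
Multiplying the inequality of Proposition \ref{low} by $1+t$ and using $\cE_*\ls\cH$, we get
\[
\sup_{[0,T]}(1+t)\cE_*+\int_0^T(1+t)\cD_*\,dt\ls\cE(0)+\int_0^T\cD\,dt+\cG^2 .
\]
With \eqref{step1}, these bounds give $\cG\ls\cE(0)+\cF(0)+\cG^{3/2}$, and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $[0,T^*)$ be the maximal interval of existence of the solution from Proposition \ref{local}. The quantity $\cG$ is continuous in $T$ and is at most $C\varepsilon_0$ at $T=0$. For small $\varepsilon_0$, Theorem \ref{main} improves $\cG\le\delta$ to
\[
\cG\le C(\cE(0)+\cF(0))\le\delta/2,
\]
so this bound holds for all $T<T^*$. If $T^*$ were finite, then $\cE\le\delta_0$ and $\cF\le1+T^*$ on $[0,T^*)$, and Proposition \ref{local} would continue the solution beyond $T^*$. Thus $T^*=\infty$. Uniqueness follows from local uniqueness.

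Finally, $(\nabla_\cA-\nabla)u=\cO Y$, so Lemma \ref{Nhigh} and \eqref{compare} give $\mathfrak D_{2N}\ls\cD+\cD_*\cF$. Now \eqref{compare}, \eqref{products} and the bound on $\cG$ yield \eqref{goal}. They also yield Remark \ref{better}, since $\cD$ contains $\norm u_{m+1}^2$ and \eqref{compare} holds with $L=n$.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Poisson integral}
With a hat denoting the Fourier transform in $x_h$, we define
\begin{equation}\label{poisson}
\widehat{\cP\zeta}(\xi,x_d)=e^{\abs\xi x_d}\hat\zeta(\xi).
\end{equation}

\begin{lem}\label{Plem}
For integers $k\ge0$ we have $\norm{\cP\zeta}_k\ls\abs\zeta_{k-1/2}$ and $\norm{\nabla\cP\zeta}_k\ls\abs{D\zeta}_{k-1/2}$. Moreover,
\begin{equation}\label{weight}
\norm{x_d\nabla^{m+1}\cP\zeta}_0\ls\abs{D\zeta}_{m-3/2}.
\end{equation}
\end{lem}

\begin{proof}
Each derivative contributes a factor of size at most $\abs\xi$. Use Plancherel's theorem together with $\int_{-b}^0e^{2\abs\xi x_d}dx_d\ls(1+\abs\xi)^{-1}$ and $\int_{-\infty}^0x_d^2e^{2\abs\xi x_d}dx_d=\frac14\abs\xi^{-3}$.
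\end{proof}

\subsection{Poincar\'e-type inequalities}
Integration in $x_d$ gives
\begin{equation}\label{poincare}
\norm F_0\ls\abs F_0+\norm{\p_dF}_0,
\end{equation}
and the same holds with the trace on $\Sigma_b$. Integrating $\p_1(F^2)$ in $x_1$ and using Sobolev's embedding in the other variables gives
\begin{equation}\label{agmon}
\norm F_{L^\infty(\Omega)}^2\ls\norm F_2\norm{\p_1F}_2 .
\end{equation}

\begin{lem}
Let $\norm\cdot_{-1}$ be the norm dual to $H_0^1(\Omega)$. For $v\in H^1(\Omega)$ with $v=0$ on $\Sigma_b$, and for $F\in L^2(\Omega)$,
\begin{gather}
\norm v_1^2\ls\frac\mu2\norm{\mathbb D^0v}_0^2+\mu'\norm{\dv v}_0^2=\int_\Omega\bS v:\nabla v,\label{korn}\\
\norm F_0\ls\norm F_{-1}+\norm{\nabla F}_{-1}.\label{necas}
\end{gather}
\end{lem}

\begin{proof}
Tile $\Omega$ by translates $B_j$ of $(0,1)^{d-1}\times(-b,0)$. On each box, \eqref{necas} is the Ne\v cas inequality for bounded Lipschitz domains \cite[Theorem IV.1.1]{BF}. Summing is legitimate because $\sum_j\norm\cdot_{H^{-1}(B_j)}^2\le\norm\cdot_{-1}^2$.

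If $\mu'>0$, then \eqref{korn} on each box is Korn's inequality for fields that vanish on one face. If $d=3$, we use $\norm v_{H^1(B_j)}\ls\norm{\mathbb D^0v}_{L^2(B_j)}+\norm v_{L^2(B_j)}$ from \cite[Theorem 1.1]{Da}. Compactness removes the last term, because no nonzero conformal Killing field vanishes on a face. Summing over $j$ gives \eqref{korn}.
\end{proof}

\subsection{Commutator and product estimates}
Let $\Lambda$ be the Fourier multiplier $(1+\abs\xi^2)^{1/2}$ on $\Sigma$. Let $\Gamma=\Lambda^s$ with $s\ge1$, or let $\Gamma$ be a horizontal derivative of order $s\ge1$. The Kato--Ponce and Moser inequalities \cite{KP}, \cite[Proposition 2.1]{Ma} state that
\begin{equation}\label{KP}
\abs{[\Gamma,a]\zeta}_0\ls\norm{Da}_{L^\infty(\Sigma)}\abs\zeta_{s-1}+\abs a_s\norm\zeta_{L^\infty(\Sigma)}.
\end{equation}

\begin{lem}\label{alg}
Let $s\ge6$, let $\ell=\lfloor s/2\rfloor+2$, and let $\norm\cdot_\bullet$ be $\norm\cdot_s$, $\norm\cdot_{[s]}$ or $\norm\cdot_{\ang s}$. Then
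\[
\norm{FF'}_\bullet\ls\norm F_\bullet\norm{F'}_\bullet,\qquad\norm{FF'}_\bullet\ls\norm F_{[\ell]}\norm{F'}_\bullet+\norm F_\bullet\norm{F'}_{[\ell]}.
\]
If $\Psi$ is smooth and $\Psi(x_d,0)=0$, then $\norm{\Psi(x_d,F)}_\bullet\ls\norm F_\bullet$ whenever $\norm F_\bullet$ is small.
\end{lem}

\begin{proof}
Each of these norms is equivalent to a sum of $L^2$ norms of derivatives, over a set of multi-indices that is closed under lowering. In each term produced by the Leibniz rule or the chain rule, all factors but one have order at most $s/2$. Estimate these in $L^\infty$ by $H^2\subset L^\infty$, noting that $\ell\le s-1$, and estimate the remaining factor in $L^2$. When all derivatives fall on the explicit variable $x_d$, use $\abs{\p_{x_d}^k\Psi(x_d,F)}\ls\abs F$.
\end{proof}

\end{document}
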